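\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\const}{const}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newtheorem{theore}{Theorem}
\newtheorem{proposit}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\begin{document}
\title{Two-body problem on two-point homogeneous spaces, commuting differential operators and all integrable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all curved two-point homogeneous spaces, masses and smooth central potentials for which the quantum or classical two-body problem has an additional integral of finite order. Besides the free motion there are three cases. Two of them require equal masses, and the third requires the mass ratio $1:3$. In all three cases the reduced classical system is Liouville integrable.
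\end{abstract}

\section{Introduction}\label{intro}

Our aim is to determine when the two-body problem on a curved two-point homogeneous space has a symmetry that does not come from the isometry group.

Let $Q$ be a nonflat two-point homogeneous Riemannian space, scaled so that the largest absolute value of its sectional curvature is $1$. Let $\rho$ be the distance between two particles, and put $u=\cos\rho$ for compact $Q$ and $u=\cosh\rho$ for noncompact $Q$. On the set $M'\subset Q\times Q$ where $0<\rho<\diam Q$, every central potential is a function of $u$. The quantum and classical Hamiltonians are
$$
\hat H=-\frac{\triangle_1}{2m_1}-\frac{\triangle_2}{2m_2}+U(u),\qquad
H=H_0+U(u),\quad H_0=\frac{|p_1|^2}{2m_1}+\frac{|p_2|^2}{2m_2}.
$$
They are invariant under the identity component $G$ of the isometry group of $Q$. We write $\g$ for its Lie algebra and $J=J_1+J_2$ for the momentum map.

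Shchepetilov \cite{Sh1} used this symmetry to express $\hat H$ and $H$ through the radial variable and invariant objects on a $G$-orbit. His expression has a parameter, which describes the position of a mass center, and no value of it separates the radial variable. He later described the algebras of invariant operators involved \cite{Sh2} and found particular spectral series on spheres \cite{Sh3}. The question remained whether, for suitable potentials, some other symmetry allows one to continue the reduction. The problem of finding the integrable potentials is stated in \cite{Sh4}, where the arbitrary function $U$ is named as the obstacle.

The negative results known to us concern constant curvature and special potentials. For the Newton and oscillator potentials on $\mathbf S^2$ and $\mathbf H^2(\R)$ there is no additional meromorphic integral \cite{Sh4}. Bolotin \cite{Bol} proved chaotic behavior on $\mathbf S^2$ for a Newtonian singularity and a small mass ratio.

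We solve the problem for all spaces, masses and smooth potentials, in the class of differential operators and of integrals polynomial in momenta. Their order is not bounded, they need not be $G$-invariant, and they may be defined only over a small open subset of $M'$. For nonconstant $U$ an additional integral exists exactly in the following cases, where $U$ is given up to an additive constant:
\begin{enumerate}
\item[I.] $Q$ is arbitrary, $m_1=m_2$ and $U=cu$;
\item[II.] $Q$ has constant curvature, $m_1=m_2$ and $U=cu+c'u^2$;
\item[III.] $Q$ has constant curvature, $m_1/m_2\in\{3,1/3\}$ and $U=cu$.
\end{enumerate}
In these cases the reduced classical system is Liouville integrable. In all other cases the reduction of \cite{Sh1} already uses all symmetries of finite order. The precise statement is Theorem \ref{main}.

Parts of this list are known on spheres. Arathoon \cite{Ar} related the classical case I on $\mathbf S^3$ to the integrable four-dimensional Lagrange top of Belyaev. His reduction also takes the equal-mass problem with $U=c'u^2$ to the Clebsch system of Perelomov \cite{Pe}. We have not met case III, or case I for nonconstant curvature, in the literature. Our method has two classical sources. The equation for $U$ in section \ref{ode} is a higher-order version of the Bertrand--Darboux equation. The integrality condition in section \ref{masses} is of the kind found for generalized Toda lattices by Adler and van Moerbeke \cite{AvM} and by Kozlov and Treshchev \cite{KT}; these lattices also suggested the list.

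Section \ref{free} collects facts about the free motion, and section \ref{triv} describes the integrals that exist for every potential. In section \ref{inv} we pass to $G$-invariant symbols. We show in section \ref{ode} that $U$ must be a polynomial, and in section \ref{masses} we find its degree and the masses. The integrals are constructed in sections \ref{exist} and \ref{liouv}. Section \ref{final} contains the classification and its consequence for the mass center.

\section{Free motion of two particles on two-point homogeneous spaces}\label{free}

Throughout, $\Omega\subset M'$ is a connected open set and $U$ is a smooth real nonconstant function on $u(\Omega)$.

\begin{Def}
An integral is a differential operator on $\Omega$ commuting with $\hat H$, or a function on $T^*\Omega$, polynomial in momenta, Poisson commuting with $H$. The coefficients are smooth and may be complex. In both cases the part of highest degree in momenta is called the principal symbol.
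\end{Def}

The space $\mathbf P^n(\R)$ is locally a sphere, and the integrals which we construct on spheres are $\mathbf O(n+1)$-invariant. We therefore assume $Q$ simply connected. Its multiplicities $(q_1,q_2)$ are $(0,n-1)$, $(2n-2,1)$, $(4n-4,3)$ and $(8,7)$ in the real, complex, quaternion and Cayley cases, where $n\ge2$. Put
$$
A_i=|p_i|^2,\qquad D_i=\tfrac12\{A_i,\cdot\},\qquad D=\{H_0,\cdot\}=\frac{D_1}{m_1}+\frac{D_2}{m_2},\qquad m=\frac{m_1m_2}{m_1+m_2}.
$$
The sign of the bracket is such that $D_i$ generates the geodesic flow of the $i$-th particle.

\subsection{Coordinates}

As in \cite{Sh1}, identify $M'$ with $(0,\diam Q)\times G/K_0$, where $K_0$ is the stabilizer of a pair of points. We use the transversal along which the first particle is fixed. A point of $T^*M'$ is a triple $(\rho,p_\rho,\eta)$ with $\eta\in T^*(G/K_0)$, and $G$ acts only on $\eta$. The covector $\eta$ has components $p_L\in\R$, $x_\lambda,y_\lambda\in\R^{q_1}$ and $x_{2\lambda},y_{2\lambda}\in\R^{q_2}$. The flow of $p_L$ rotates each pair $(x,y)$. For compact $Q$ the scalar products of Killing fields computed in \cite{Sh1} give
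\begin{equation}\label{A12}
\begin{split}
A_1&=(p_\rho-p_L)^2+|x_\lambda+y_\lambda\cot(\rho/2)|^2+|x_{2\lambda}+y_{2\lambda}\cot\rho|^2,\\
A_2&=p_\rho^2+\frac{|y_\lambda|^2}{\sin^2(\rho/2)}+\frac{|y_{2\lambda}|^2}{\sin^2\rho}.
\end{split}
\end{equation}

A noncompact $Q$ has horospherical coordinates $(\xi,\sigma)\in\mathcal N\times\R$, see \cite{CDKR}. Here $\mathcal N=\R^{q_1}\oplus\R^{q_2}$ has the product $(v,z)(v',z')=(v+v',z+z'+\frac12[v,v'])$. The operators defined by $\langle\jmath(z)v,v'\rangle=\langle z,[v,v']\rangle$ satisfy $\jmath(z)^2=-|z|^2$. If $a$ is conjugate to $\sigma$ and $V,Z$ are the left-invariant momenta on $\mathcal N$, then
\begin{equation}\label{horo}
|p|^2=a^2+e^{-\sigma}|V|^2+e^{-2\sigma}|Z|^2 .
\end{equation}
For two points $(\xi,\sigma)$ and $(\xi',\sigma')$ with $\xi^{-1}\xi'=(v,z)$ one has
\begin{equation}\label{dist}
u+1=\tfrac12e^{\sigma+\sigma'}\Big[\big(e^{-\sigma}+e^{-\sigma'}+\tfrac14|v|^2\big)^2+|z|^2\Big].
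\end{equation}

\begin{Rem}\label{scale}
Points of $\mathbf P^n(\F)$, $\F=\C,\mathbb H$, are represented by unit vectors $x,y\in\F^{n+1}$, and $u+1=2|x^*y|^2$. Two geodesics are represented by two orthonormal pairs of vectors. Up to a positive factor, every nonzero $2\times2$ matrix occurs as the matrix of scalar products between such pairs, already for $n=2$. It suffices to make its largest singular value equal to $1$.
\end{Rem}

\subsection{Regular functions and invariant tori}

A function on $T^*(Q\times Q)$ polynomial in momenta, or a differential operator, is called \emph{regular} if its $G\times G$-translates span a finite-dimensional space. The regular functions are the algebraic functions without poles on the smooth irreducible affine variety $X=T^*(Q_\C\times Q_\C)$, where $Q_\C$ is the complexification of $Q$. In horospherical coordinates, regular objects have coefficients polynomial in $\xi$ and $e^{\pm\sigma}$. The word \emph{generic} refers to the Zariski topology.

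A compact space and its noncompact dual have the same $X$ and $u$, and opposite $A_i$. Hence a statement on regular objects can be checked on either of them, with $U$ replaced by $-U$. We use the signs of the noncompact space unless $Q$ is declared compact.

Take a point of $X$ with $A_i=l_i^2\ne0$. Its orbit under the commuting complex flows of $D_1/l_1$ and $D_2/l_2$, with parameters $s$ and $t$, will be called a \emph{torus}. Geodesics of the compact space have length $2\pi$, so regular functions restrict to Laurent polynomials in $e^s,e^t$. On a torus
$$
D=\omega_1\partial_s+\omega_2\partial_t,\qquad\omega_i=l_i/m_i .
$$
By rescaling the momenta we can change $\omega_1,\omega_2$ without changing the function $u(s,t)$.

\begin{Lem}\label{reg}
Let $F$ be a function on $T^*\Omega$ polynomial in momenta. If $DF$ is regular, then so is $F$. If $DF=0$, then $D_1F=D_2F=0$. If $U$ is a polynomial, then all integrals are regular.
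\end{Lem}
\begin{proof}
The operator $D$ commutes with $\g\oplus\g$. Its kernel in bounded degree is a space of Killing tensors, so it is finite-dimensional. Thus $F$ generates a finite-dimensional $\g\oplus\g$-module. Integrate this module to the simply connected group. Evaluation over a point $o\in\Omega$ is equivariant for the stabilizer of $o$, which is connected. The formula $\gamma o\mapsto\gamma\big((\gamma^{-1}F)(o)\big)$ therefore defines a regular function equal to $F$ near $o$. Since $\Omega$ is connected, it is equal to $F$ everywhere.

If $DF=0$, the Laurent polynomial $F(s,t)$ is constant whenever $\omega_1/\omega_2$ is irrational, and hence always.

Finally, let $U$ be a polynomial, and let an integral differ from a regular object by one with principal symbol $F$. Then $DF$ is regular, and so is $F$. Subtract $F$ or, in the quantum case, the operator obtained from $F$ with symmetrized covariant derivatives. Induction on the order completes the proof.
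\end{proof}

Solutions of $DP=0$ polynomial in momenta are called \emph{free integrals}. The principal symbol of any integral is a free integral. The value of $J_i$ determines a real geodesic and its speed. Hence every rational function that is constant on tori is algebraic over $\C(J_1,J_2)$.

Formula (\ref{dist}) along the geodesics $\xi=\const$ shows that
\begin{equation}\label{cubic}
D_i^3u=A_iD_iu .
\end{equation}
So $u(s,t)$ contains only the exponentials $e^{js+kt}$ with $(j,k)\in[-1,1]^2$. The same is true of $\{P,u\}$ for a free integral $P$, because $P$ commutes with $A_1$ and $A_2$. For such a function $f$ and an edge $e$ of the square, let $f_e$ be the sum of the terms lying on $e$. Up to a monomial it is a polynomial of degree at most two in one variable. A \emph{turning point of level} $u_0\in\C$ is a point where $u=u_0$, $Du=0$ and $D_1u\neq0$.

We shall use two families of examples. The space $Q$ contains a totally geodesic submanifold of curvature $\pm1$ and dimension $q_2+1$. It gives tori with
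\begin{equation}\label{ex1}
u=a\cosh(s-t)+b\cosh(s+t).
\end{equation}
Generic $a,b$ with $a+b=1$ always occur, and for $q_2\ge2$ generic pairs $a,b$ occur. If $q_1>0$, a totally geodesic surface of curvature $\pm1/4$ gives tori with
\begin{equation}\label{ex2}
u=2\Big(a\cosh\frac{s-t}2+(1-a)\cosh\frac{s+t}2\Big)^2-1 .
\end{equation}

\begin{Lem}\label{gen}
Fix $u_0\in\C$. A generic torus has the following properties.
\begin{enumerate}
\item The corner coefficients of $u$ and $Du$ are nonzero. On each edge, $u_e$ and $(Du)_e$ have two distinct zeros each, and no common zero. The functions $u-u_0$ and $Du$ have no multiple factors, and $u_s,u_t$ have no common factor.
\item It contains a turning point of level $u_0$.
\item If $q_1>0$ and $(q_2,u_0)\ne(1,-1)$, the closure of the curve $u=u_0$ in $\mathbf P^1(\C)\times\mathbf P^1(\C)$ is smooth.
\end{enumerate}
\end{Lem}
\begin{proof}
The conditions on corners and edges are open and hold for (\ref{ex1}) with generic $\omega_i$. A multiple or common factor would give a multiple or common zero on an edge. This proves 1.

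For 2 it suffices that $u_s/u_t$ be nonconstant on some component of the curve $u=u_0$. Otherwise all components are straight lines in $s,t$. By the shape of the Newton polygon they are lines $s=\const$ or $t=\const$. Then the coefficient matrix of $u-u_0$ has rank one. But its corner minor is nonzero for (\ref{ex1}).

In 3, smoothness on the boundary follows from 1. For $q_2\ge2$ the curve is smooth in example (\ref{ex1}) when $u_0\ne\pm a\pm b$. For $q_2=1$ we have
$$
u+1=\frac{2(x^*y)(y^*x)}{(x^*x)(y^*y)},
$$
where $x$ and $x^*$ are independent variables on $Q_\C$. Logarithmic differentiation shows that the critical points of $u$ with $u\ne-1$ lie on the diagonal. The diagonal has codimension at least four, so a generic torus misses it. Away from the critical points the curve on a generic torus is smooth by Bertini's theorem.
\end{proof}

\section{Trivial integrals}\label{triv}

\begin{Lem}\label{generate}
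At a generic point, the differentials of $A_1,A_2,u$ and of their iterated Poisson brackets span the annihilator of the tangent space to the $G$-orbit.
\end{Lem}
\begin{proof}
Consider the functions that are functionally dependent on these brackets. They form a Poisson algebra which contains $\rho$ and $\{A_i,\rho\}$, hence $p_\rho$ and $p_L$. It is closed under $\partial/\partial\rho$, so it contains the coefficients of (\ref{A12}) regarded as Laurent polynomials in $\cot(\rho/2)$. Taking brackets with $p_L$, we obtain $|x|^2$, $\langle x,y\rangle$ and $|y|^2$ for both indices $\lambda$ and $2\lambda$.

Pass to the noncompact space. Let $v,v'$ and $z,z'$ be the components of $\eta$ in the root spaces of $\pm\lambda$ and $\pm2\lambda$, opposite root spaces being identified by the Cartan involution. We have obtained the Gram matrices of $v,v'$ and of $z,z'$. Give $p_L$ weight $0$, the vectors $v,v'$ weight $1$, and $z,z'$ weight $2$. In top weight, the bracket with $|v|^2/2$ acts on functions of $v,v',z,z'$ as the vector field $\dot v=\pm\jmath(z)v$. Similarly $|v'|^2/2$ acts as $\dot v'=\pm\jmath(z')v'$. Applying these to $\langle v,v'\rangle$, we get elements with top parts
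$$
\langle\jmath(z)v,v'\rangle,\qquad\langle v,\jmath(z')v'\rangle,\qquad\langle\jmath(z)v,\jmath(z')v'\rangle .
$$

The rank of a family of functions is at least the rank of their top parts. So it is enough to see that a generic level set of these three functions and of the two Gram matrices is a finite union of $K_0$-orbits. The group $K_0$ acts as $\mathbf{SO}(n-1)$, $\mathbf U(n-1)$, $\mathbf{Sp}(n-1)\mathbf{Sp}(1)$ or $\mathbf{Spin}(7)$. The Gram matrix of $z,z'$ fixes their orbit up to two choices. For $q_1>0$ the operators $\jmath(z),\jmath(z')$ generate $\C$ or $\mathbb H$. The stabilizer of $z,z'$ acts on $\R^{q_1}$ as the full unitary group over this algebra; in the Cayley case it is $\mathbf{Spin}(5)=\mathbf{Sp}(2)$. Our functions determine the Hermitian Gram matrix of $v,v'$, and hence their orbit.
\end{proof}

Call a regular function \emph{universal} if it commutes with $A_1$, $A_2$ and $u$. It is then an integral for all masses and potentials. By Lemma \ref{generate} its Hamiltonian field is generically tangent to the $G$-orbits, so it is functionally dependent on the components of $J$.

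\begin{proposit}\label{trivial}
For a homogeneous free integral $P$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $P$ is functionally dependent on $H_0$ and $J$;
\item[(b)] on a generic torus $\{P,u\}$ is a constant multiple of $Du$;
\item[(c)] $\{P,u\}=0$ at all points of $T^*M'$ where $Du=0$;
\item[(d)] $P$ is a polynomial in $H_0$ with universal coefficients.
\end{enumerate}
\end{proposit}
\begin{proof}
Under (a), at generic points $dP\equiv\beta\,dH_0$ modulo $dJ$, and necessarily $\beta=\{P,u\}/Du$. The flows of $D_i$ preserve this relation, which gives (b).

Let $\Sigma\subset X$ be the closure of the set where $Du=0$ and $du\ne0$. It is irreducible. Under (c) the function $\{P,u\}$ vanishes on $\Sigma$. By Lemma \ref{gen} it is divisible by $Du$ on a generic torus, and comparison of Newton polygons gives (b).

Clearly (d) implies (a) and (c). It remains to derive (d) from (b). The poles of $\beta=\{P,u\}/Du$ form a $D$-invariant hypersurface on which $Du=0$. Each of its components is $\Sigma$ or the preimage of a hypersurface in $Q_\C\times Q_\C$. None of these is $D$-invariant, so $\beta$ is a free integral, of degree $\deg P-2$. Apply $\{P,\cdot\}$ to the identity $\{D_iu,u\}=u^2-1$:
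$$
\{\beta DD_iu,u\}+\{D_iu,\beta Du\}=\beta D\{D_iu,u\}.
$$
This simplifies to $\{\beta,u\}D_iDu=Du\,D_i\{\beta,u\}$. Hence $\beta$ also satisfies (b). By induction on the degree, $\beta=\sum H_0^jP_j$ with universal $P_j$. Then $P-\sum H_0^{j+1}P_j/(j+1)$ commutes with $u$ and is universal.
\end{proof}

\begin{Def}
A free integral satisfying these conditions is called trivial. An integral is called additional if its principal symbol is not trivial.
\end{Def}

\section{Reduction to invariant symbols}\label{inv}

\begin{proposit}\label{invariant}
Let $\Omega$ be a small geodesic ball. If there is an additional integral, then there is one whose principal symbol is $G$-invariant.
\end{proposit}
\begin{proof}
The principal symbols of the integrals of the given kind, quantum or classical, span an algebra $\mathcal A$ of free integrals. It contains the components of $J$ and is stable under $\g$, hence under $G$. It is also stable under the isometries of $Q$ that fix the center of $\Omega$. Together with $G$ these generate the full isometry group. The complex conjugations of the two real forms differ by a geodesic symmetry, and $U$ is real. So $\mathcal A$ is stable under both conjugations, and we may work on the compact space.

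Suppose that all homogeneous invariant elements of $\mathcal A$ are trivial. Any homogeneous $P\in\mathcal A$ is a linear combination of the components of an equivariant map $\Phi$ into a real orthogonal $G$-module $\mathcal W$, all these components being in $\mathcal A$. Fix a generic $\eta$ and let $\rho,p_\rho$ vary. On this strip $J$ has a constant value $\mu$, and universal functions are constant.

We use the standard inclusion $[\g_\mu,\g_\mu]\subset\g_\eta$ between stabilizers. To see it, note that near a generic point the stabilizers of the values of $J$ are conjugate. So the image of $dJ$ lies in the sum of $[\g,\mu]$ and the center of $\g_\mu$. This sum is orthogonal to $[\g_\mu,\g_\mu]$, while the orthogonal complement of the image is $\g_\eta$.

Thus on the strip $\Phi$ takes values in a subspace whose complexification is a sum of characters of $G_\mu$. Let $\varphi\neq0$ be a coordinate of $\Phi$ in an eigenbasis. Then $|\varphi|^2$ is a $G_\mu$-invariant polynomial in $\Phi$. It extends to a $G$-invariant polynomial on $\mathcal W\times\g^*$, since the complex orbit of $\mu$ is closed. By our assumption, on the strip
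\begin{equation}\label{norm}
\varphi\bar\varphi=\psi(H_0),
\end{equation}
where the coefficients of the polynomial $\psi$ are values of universal functions.

Put $w=\cot(\rho/2)$. Then $\varphi\in\C(w)[p_\rho]$, and by (\ref{A12})
$$
2H_0=\frac1m\Big(p_\rho-\frac m{m_1}p_L\Big)^2+\sum_{j=-2}^2c_jw^j,
$$
where
\begin{gather*}
mc_2=|y_\lambda|^2+\tfrac14|y_{2\lambda}|^2,\qquad mc_{-2}=\tfrac14|y_{2\lambda}|^2,\\
m_1c_1=2\langle x_\lambda,y_\lambda\rangle+\langle x_{2\lambda},y_{2\lambda}\rangle,\qquad m_1c_{-1}=-\langle x_{2\lambda},y_{2\lambda}\rangle .
\end{gather*}
For $h\in\C$ the polynomial $H_0-h$ is reducible over $\C(w)$ only if $\sum c_jw^j-2h$ is a square. This requires $c_1^2c_{-2}=c_{-1}^2c_2$, which fails for generic $\eta$ when $q_1>0$.

Let $q_1=0$ and omit the index $2\lambda$. Now $c_1=-c_{-1}\ne0$, so the square must be that of a linear function of $\cot\rho$. This leaves a single value of $h$:
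$$
2h=\frac{p_L^2}{m_1+m_2}+\frac{|x|^2}{m_1}+\frac{|y|^2}{m_2}-\frac{m\langle x,y\rangle^2}{m_1^2|y|^2}.
$$
For parallel $x,y$ the right side is $(p_L^2+|x|^2)/(m_1+m_2)+|y|^2/m_2$, which varies along the flow of $p_L$. So it varies along generic orbits of this flow as well. The flow preserves $\mu$ and $\psi$. Hence for a dense set of $\eta$ this $h$ is not a root of $\psi$.

For such $\eta$ all factors $H_0-h$ of $\psi(H_0)$ are irreducible. By (\ref{norm}), $\varphi$ is a function of $w$ times a polynomial in $H_0$. Therefore $\partial P/\partial p_\rho$ vanishes wherever $\partial H_0/\partial p_\rho$ does. This is condition (c) of Proposition \ref{trivial}, so every $P$ is trivial.
\end{proof}

\section{Differential equation for the potential}\label{ode}

In this section $F$ denotes various functions on $T^*\Omega$ polynomial in momenta.

\begin{Lem}\label{first}
If $P$ is the principal symbol of an integral, then there is a homogeneous free integral $R\ne0$ such that
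\begin{equation}\label{firsteq}
R\,\{P,u\}\,U'(u)=DF .
\end{equation}
\end{Lem}
\begin{proof}
Let $N=\deg P$. In the classical case take $R=1$, and for $F$ take the part of degree $N-2$ of the integral.

Let $T$ be a quantum integral. Its transpose $T^t$ is an integral too, so we may assume $T^t=(-1)^NT$. Take a relation $\sum R_j(J_1,J_2)P^j=0$ of least degree in $P$, homogeneous of some degree $d$ in momenta. Then $R=\sum jR_jP^{j-1}\ne0$. Let $\hat R_j$ be the symmetrized polynomial in Killing fields with symbol $R_j$, and put
$$
S=\tfrac12\sum\big(\hat R_jT^j+T^j\hat R_j\big).
$$
This operator has order less than $d$, and $S^t=(-1)^dS$. So its order is at most $d-2$. The $\hat R_j$ commute with $\hat H-U$, whence
$$
[\hat H-U,S]=\tfrac12\sum\big(\hat R_j[T^j,U]+[T^j,U]\hat R_j\big).
$$
The symbols of order $d-1$ give (\ref{firsteq}).
\end{proof}

\begin{Lem}\label{poly}
Let $f$ be a regular function, homogeneous in momenta, whose exponents on tori lie in the square $[-\nu,\nu]^2$. Define $f_e$ by means of this square. Suppose that
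\begin{enumerate}
\item[(A)] for every $u_0\in\C$, a generic torus has a turning point of level $u_0$ where $f\ne0$;
\item[(B)] on a generic torus, some $f_e$ is nonzero at a zero of $(Du)_e$.
\end{enumerate}
If $W$ is smooth and $fW(u)=DF$, then $W$ is a polynomial.
\end{Lem}
\begin{proof}
Let $d=\deg f$ and $\tilde D_i=D_i/m_i$. An index $i$ on $f$ or $F$ will denote the part of degree $i$ in $p_1$. We may take $F$ homogeneous, and then $f_iW=\tilde D_1F_{i-1}+\tilde D_2F_i$. Hence the sum $\sum_i(-\tilde D_2)^i\tilde D_1^{d-i}(f_iW)$ telescopes to zero. Expanding it, we get
\begin{equation}\label{odeq}
\sum_{j=0}^dc_jW^{(j)}(u)=0,\qquad c_d=\sum_if_i\,(-\tilde D_2u)^i(\tilde D_1u)^{d-i},
\end{equation}
with regular $c_j$. The exponents of $c_j$ are at most $\nu+j$ in absolute value. Where $Du=0$ we have $c_d=f\,(\tilde D_1u)^d$.

The $c_j$ generate a free $\C[u]$-module. Choose a basis $b_k$ and write $c_j=\sum c_{jk}(u)b_k$. A generic level set of $u$ in $Q_\C\times Q_\C$ contains a dense orbit of the complexification of $G$. So a generic level set in $X$ is irreducible, and the $b_k$ are linearly independent on it. If the level lies in $u(\Omega)$, the points of $T^*\Omega$ are Zariski dense in this set. Therefore $\sum_jc_{jk}W^{(j)}=0$ for each $k$.

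By (A) the polynomials $c_{dk}$ have no common root. A combination of these equations is thus a linear equation with polynomial coefficients and leading coefficient $1$. So $W$ extends to an entire function, and (\ref{odeq}) holds on all of $X$.

Suppose, for definiteness, that the edge in (B) corresponds to $e^s\to\infty$, and let $t=t_0$ be the zero in question. On the line $t=t_0$ the function $u$ has degree exactly $1$ in $e^s$, by Lemma \ref{gen}. The leading term of $c_d$ is $f_e\,(\omega_1u_e)^d\ne0$, of degree $\nu+d$. Hence $c_j/c_d=O(u^{j-d})$, and (\ref{odeq}) on this line is an equation with a regular singular point at $u=\infty$. The entire function $W$ has polynomial growth, so it is a polynomial.
\end{proof}

\begin{proposit}\label{polynomial}
Let $P$ be a nontrivial $G$-invariant principal symbol of an integral, and $g=\{P,u\}$. Then $U$ is a polynomial. On a generic torus $g_e$ is not proportional to $(Du)_e$ for at least one edge, and for all four edges if $q_1=0$.
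\end{proposit}
\begin{proof}
We prove the statement on edges, which implies (B) for $g$, and we prove (A) for $g$. Lemmas \ref{first} and \ref{poly} with $f=Rg$ then show that $U'$ is a polynomial. Note that $P$ commutes with $A_1$, $A_2$ and $J$.

\emph{Constant curvature.} On the sphere, $u$ has the form (\ref{ex1}) on a generic torus, after a shift of $s$ and $t$. Up to constant factors,
$$
\langle J_1,J_2\rangle=l_1l_2(a^2-b^2),\qquad|J\wedge J|^2=A_1A_2\big(1-(a+b)^2\big)\big(1-(a-b)^2\big),
$$
because $a\pm b$ are the cosines of the principal angles between the planes of the two great circles. So the flow of $P$ preserves $a^2$ and $b^2$, and acts on $u(s,t)$ by shifts. Thus $g=\beta Du+\beta'D_1u$ with constants $\beta,\beta'$ on each torus. Since $P$ is nontrivial, $\beta'\not\equiv0$. All assertions now follow from Lemma \ref{gen}.

\emph{Nonconstant curvature.} We first show that a failure of (A) or of the statement on edges leads to a relation
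\begin{equation}\label{degen}
g=\beta Du+\alpha\chi(u),\qquad\chi=1\ \text{ or }\ \chi=u-u_0,
\end{equation}
with $\alpha,\beta$ constant on generic tori.

If $g_e=\beta_e(Du)_e$ on all edges, the numbers $\beta_e$ agree at the corners. This gives (\ref{degen}) with $\chi=1$.

Let (A) fail at $u_0$, so that on a generic torus $g$ vanishes at all turning points of this level. Assume first that $(q_2,u_0)\ne(1,-1)$. The curve $u=u_0$ is then a smooth connected curve of bidegree $(2,2)$. For generic $\omega_i$ all zeros of $Du$ on it are simple and are turning points. So $g/Du$ has no poles on the curve and is a constant $\beta$. The form $g-\beta Du$ has bidegree $(2,2)$ and vanishes on the curve, which gives (\ref{degen}).

Now let $(q_2,u_0)=(1,-1)$. Here $u+1=2\ell\tilde\ell$, where $\ell=x^*y$ and $\tilde\ell=y^*x$ have the form
$$
\ell=\sum_{\varepsilon,\delta=\pm1}\ell_{\varepsilon\delta}\,e^{(\varepsilon s+\delta t)/2},\qquad
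\tilde\ell=\sum_{\varepsilon,\delta=\pm1}\tilde\ell_{\varepsilon\delta}\,e^{-(\varepsilon s+\delta t)/2}.
$$
Choose the lifts $x,y$ locally, so that the coefficients become functions on the phase space. By Remark \ref{scale} they are generic up to a common factor. The two solutions of $\ell=D\ell=0$ are turning points. The derivative of $\ell$ along the flow of $P$ vanishes at them, so it equals $\alpha\ell+\beta D\ell$. Likewise the derivative of $\tilde\ell$ is $\tilde\alpha\tilde\ell+\tilde\beta D\tilde\ell$. For $I_{\varepsilon\delta}=\ell_{\varepsilon\delta}\tilde\ell_{\varepsilon\delta}$ we obtain
$$
\{P,I_{\varepsilon\delta}\}=\big(\alpha+\tilde\alpha+(\beta-\tilde\beta)(\varepsilon\omega_1+\delta\omega_2)\big)I_{\varepsilon\delta}.
$$
Up to a constant, the $I_{\varepsilon\delta}$ are the traces of products of spectral projections of the matrices $J_1$ and $J_2$. Since $P$ commutes with $\tr J^2$ and $\tr J^3$, it commutes with $\sum\varepsilon\delta I_{\varepsilon\delta}$ and $\sum(\delta l_1-\varepsilon l_2)I_{\varepsilon\delta}$. This gives two homogeneous linear equations for $\alpha+\tilde\alpha$ and $\beta-\tilde\beta$. Their determinant is a quadratic form in the $I_{\varepsilon\delta}$, in which $I_{++}I_{--}$ has the coefficient $4(l_1-l_2)(\omega_1+\omega_2)\ne0$. Hence $\alpha+\tilde\alpha=0$, $\beta=\tilde\beta$ and $g=\beta Du$, which is a special case of (\ref{degen}).

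It remains to exclude (\ref{degen}). Since $P$ is nontrivial, $\alpha\not\equiv0$. The homogeneous rational functions $\alpha,\beta$ are algebraic over $\C(J_1,J_2)$. Multiplying by a suitable homogeneous polynomial in $J_1,J_2$ makes them integral over $\C[J_1,J_2]$, and hence regular. As $\beta U'Du=D(\beta U)$, equation (\ref{firsteq}) becomes
$$
fW(u)=DF,\qquad W=\chi U'\not\equiv0,
$$
with a homogeneous free integral $f\ne0$. By Lemma \ref{gen}, $f$ satisfies (A) and (B) with $\nu=0$. So $W$ is a polynomial, of degree $k\geq 0$ say, and $F$ is regular by Lemma \ref{reg}. Therefore the Laurent polynomial $W(u(s,t))$ has zero constant term on all tori. But on the tori (\ref{ex2}) the coefficient of $a^{2k}$ in $W(u)$ is a nonzero multiple of $\big(\sinh(s/2)\sinh(t/2)\big)^{2k}$, whose constant term is not zero.
\end{proof}

\section{The degree of the potential and the ratio of masses}\label{masses}

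We now send the first particle to infinity. Put $\theta=m_1/(m_1+m_2)$. Let $j_*=1$ if $q_1>0$, and $j_*=2$ if $q_1=0$.

\begin{proposit}\label{edge}
Let $U$ be a polynomial of degree $k\ge1$, and let $P$ be the principal symbol of an integral. If $2j_*\theta/k$ is not an integer, then on a generic torus $\{P,u\}_e$ is proportional to $(Du)_e$ for both edges $e^{\pm s}\to\infty$.
\end{proposit}
\begin{proof}
\emph{1. The limit system.} The integral is regular by Lemma \ref{reg}, so we may work on the noncompact space. Use the coordinates $(\xi,\sigma)$ for the first particle, with $a_1$ conjugate to $\sigma$. By (\ref{dist}), $u=\frac12e^{\sigma+\tau}+O(1)$ as $\sigma\to\infty$. Here $\tau$ is a Busemann function of the second particle, centered at the boundary point $\xi$.

Give all momenta, or all derivatives, weight $1$, and give $e^\sigma$ weight $2/k$. The part of top weight of $H$, and also of $\hat H$, is
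$$
H^\infty=H_0^\infty+E,\qquad H_0^\infty=\frac{a_1^2}{2m_1}+\frac{A_2}{2m_2},\qquad E=ce^{k(\sigma+\tau)},\quad c\ne0 .
$$
A commutator lowers the weight by one and induces the Poisson bracket on top parts. So in both the quantum and the classical case the top part $F$ of our integral Poisson commutes with $H^\infty$.

If $f\ne0$ does not depend on $\sigma$ and $e^{j\sigma}f$ commutes with $H_0^\infty$, then $j=0$; to see this, look at the highest power of $a_1$. This applies to the term of $P$ with the highest power of $e^\sigma$, which we call $P^\infty$. It also applies to the term of $F$ with the lowest power. Hence the weight of $F$ is equal to the order of the integral, and $F=P^\infty+\sum_{j>0}e^{j\sigma}F_j$. We may drop the terms with $j$ not divisible by $k$.

\emph{2. Coordinates.} The point $\xi$ and the total momentum for the group $\mathcal N$ commute with $a_1$, $A_2$ and $E$. Fix their values; this eliminates the momenta conjugate to $\xi$. For the second particle take horospherical coordinates $(v,z,\tau)$, with momenta $V,Z,a_2$ as in (\ref{horo}). Then $F$ is a polynomial in $a_1,a_2,E,e^{\pm\tau},v,z,V,Z$. Replace $a_1,a_2,E$ by
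$$
h=H^\infty,\qquad b=\frac{a_1}{m_1}+\frac{a_2}{m_2},\qquad\kappa=a_2-a_1 .
$$
In these variables $\{H^\infty,\cdot\}=Y_0+m_2^{-1}(e^{-\tau}Y_1+e^{-2\tau}Y_2)$, where $Y_1,Y_2$ involve neither $\tau$ nor $\partial_\tau$, and
$$
Y_0=\frac k2(b^2-b_0^2)\partial_b+\Big(\theta b+\frac\kappa{m_1+m_2}\Big)\partial_\tau,\qquad mb_0^2=2h-\frac{\kappa^2}{m_1+m_2}.
$$
If $q_1=0$, then $Y_1=0$. On functions independent of $b$ the fields $Y_1,Y_2$ act as
\begin{align*}
Y_1:&\quad\dot\kappa=\tfrac12|V|^2,\quad\dot v=V,\quad\dot z=\tfrac12[v,V],\quad\dot V=\jmath(Z)V,\\
Y_2:&\quad\dot\kappa=|Z|^2,\quad\dot z=Z .
\end{align*}

\emph{3. Expansion in $e^{-\tau}$.} Write $F=\sum_je^{-j\tau}f_j$. For $f$ independent of $\tau$ we have $Y_0(e^{-j\tau}f)=e^{-j\tau}L_jf$, where
$$
L_j=\frac k2(b^2-b_0^2)\partial_b-j\Big(\theta b+\frac\kappa{m_1+m_2}\Big).
$$
For $j\ne0$ the operator $L_j$ annihilates no nonzero polynomial. Indeed, the exponent of a solution at $b=b_0$ is $j\theta/k+j\kappa/\big(kb_0(m_1+m_2)\big)$, which is generically not an integer. So the expansion of any nonzero polynomial integral of $H^\infty$ begins with $j=0$, and its term $f_0$ does not depend on $b$.

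If $q_1=0$, then $f_1=0$. In either case the next equation is $m_2L_{j_*}f_{j_*}=-Y_{j_*}f_0$. The operator $L_{j_*}$ takes $b^r$ to $(kr/2-j_*\theta)b^{r+1}+\dots$, and by hypothesis this coefficient never vanishes. Since $Y_{j_*}f_0$ does not depend on $b$, we get $Y_{j_*}f_0=0$.

For $q_1>0$ this implies $Y_2f_0=0$ as well. Indeed, under $Y_1$ the point $v$ runs around a circle of radius $|V|/|Z|$ in the time $2\pi/|Z|$. In this time $z$ increases by $\pi|V|^2Z/|Z|^3$, and $\kappa$ by $\pi|V|^2/|Z|$. This is a nonzero translation along an orbit of $Y_2$. A polynomial invariant under it is constant on that orbit.

Thus $f_0$ is an integral of $H^\infty$. The expansion of $F-f_0$ has no term with $j=0$, so $F=f_0$. Setting $E=0$, we find $P^\infty=f_0(H_0^\infty,\kappa,v,z,V,Z)$. All arguments except the first commute with $E$. Hence
$$
\{P^\infty,e^{\sigma+\tau}\}=\beta\,\{H_0^\infty,e^{\sigma+\tau}\},\qquad\beta=\partial_hf_0(H_0^\infty,\kappa,v,z,V,Z).
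$$
The function $\partial_hf_0$ is annihilated by $Y_1$ and $Y_2$, so $\beta$ commutes with $H_0^\infty$. It does not depend on $\sigma$, and therefore $D_2\beta=0$.

\emph{4. Return to tori.} Along a generic real geodesic of the first particle, in either direction, $\sigma\to+\infty$, while $\xi$ and the momenta converge. The ratio $\{P,u\}/Du$ tends to $\{P,u\}_e/(Du)_e$. By step 3 it also tends to the value of $\beta$ at the limit point. This value is constant along the second geodesic.
\end{proof}

The last three sections give the necessary condition.

\begin{theore}\label{necessary}
If the quantum or the classical problem has an additional integral, then one of the cases I--III holds.
\end{theore}
\begin{proof}
Take a small ball in $\Omega$ centered at any point where $U'\ne0$. By Propositions \ref{invariant} and \ref{polynomial}, $U$ is a polynomial of some degree $k\ge1$ on this ball. Apply Proposition \ref{edge} to each particle in turn and compare it with Proposition \ref{polynomial}.

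If $q_1>0$, one of the numbers $2\theta/k$ and $2(1-\theta)/k$ is an integer. Both lie in $(0,2/k)$, so $k=1$ and $\theta=1/2$.

If $q_1=0$, both $4\theta/k$ and $4(1-\theta)/k$ are positive integers, and their sum is $4/k$. So either $k=1$ and $\theta\in\{1/4,1/2,3/4\}$, or $k=2$ and $\theta=1/2$.

In particular $U'''=0$ wherever $U'\ne0$, and hence everywhere. Thus $U$ is the same polynomial on all of $u(\Omega)$.
\end{proof}

\section{Integrals of the fourth and sixth order}\label{exist}

In this section and the next, $Q$ is compact. The integrals found are regular by Lemma \ref{reg}, so they carry over to the noncompact spaces. We rescale the masses when convenient.

\subsection{Equal masses}

Let $m_1=m_2=1$. Suppose that $D_i^3U=-k^2A_iD_iU$. This holds with $k=1$ for $U=u$, by (\ref{cubic}). On a sphere $D_i^2u=-A_iu$, so it also holds with $k=2$ for $U=u^2$. Put
$$
W=-4\Big(\frac2{k^2}\big(D_1^2-D_1D_2+D_2^2\big)+A_1+A_2\Big)U .
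$$
Then
\begin{equation}\label{quartic}
DW=4(A_1-A_2)(D_1-D_2)U=\{(A_1-A_2)^2,U\}.
\end{equation}
By linearity, (\ref{quartic}) has a solution $W$ for every potential in cases I and II. It is quadratic in momenta and invariant under all isometries and under the exchange of particles.

Let $\hat W$ be the real operator in divergence form with symbol $W$. The commutator $[\hat H,(\triangle_1-\triangle_2)^2+\hat W]$ is real and skew-symmetric. By (\ref{quartic}) its order is less than three, so it is at most one. Such an operator is determined by its vector field, and this field has the same invariance as $W$. The isometries fixing two points fix no nonzero vector normal to the geodesic between them. So the field is a function of $\rho$ times the gradient of $\rho$ on $Q\times Q$. Hence the commutator equals $-[\hat H,W_0(\rho)]$ for some function $W_0$, and
$$
(\triangle_1-\triangle_2)^2+\hat W+W_0
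$$
is a quantum integral. The same argument, applied to the function $\{U,W\}$, which is linear in momenta, gives a classical integral with principal symbol $(A_1-A_2)^2$.

\subsection{The mass ratio $1:3$}

Let $Q=\mathbf S^n$ and $H=\frac12(3A_1+A_2)+cu$. With positions $x,y\in\R^{n+1}$ we have $u=\langle x,y\rangle$. Put $v_1=\langle p_1,y\rangle$, $v_2=\langle x,p_2\rangle$ and $w=\langle p_1,p_2\rangle$. The equations of motion give
\begin{gather*}
\dot A_i=-2cv_i,\qquad\frac d{dt}(v_1-v_2)=-(A_1-A_2)u-2(A_1u+w),\\
\frac d{dt}(A_1u+w)=(3A_1-A_2)v_1-2A_1v_2-cu(v_1-v_2).
\end{gather*}
It follows by differentiation that
$$
A_1(A_1-A_2)^2+2c(A_1-A_2)(A_1u+w)-c^2(v_1-v_2)^2
$$
is an integral.

For the quantum problem write $[\cdot,\cdot]_+$ for the anticommutator and put
\begin{gather*}
\hat A_i=-\triangle_i+\tfrac14(n-1)^2,\qquad K=3\hat A_1+\hat A_2,\qquad B=\hat A_1-\hat A_2,\\
Y=[B,u],\qquad S=[B,[\hat A_1,Y]]_++[B,Y].
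\end{gather*}
We claim that $2\hat H=K+2cu+\const$ commutes with
$$
\hat A_1B^2+\frac c4S+\frac{c^2}4Y^2 .
$$
Comparing powers of $c$, we have to verify that
\begin{equation}\label{three}
8[\hat A_1B^2,u]=[K,S],\qquad2[S,u]=[K,Y^2],\qquad[Y,u]=0 .
\end{equation}

Let $\mu_i=[\hat A_i,\cdot]$. On spherical harmonics of degree $j$ the operator $\hat A_i$ equals $(j+\frac{n-1}2)^2$, and multiplication by $u$ changes each degree by $\pm1$. So on the span of the operators $\mu_1^i\mu_2^ju$, left and right multiplication by $\hat A_i$ act as $(\mu_i+1)^2/4$ and $(\mu_i-1)^2/4$. This gives
$$
S=\tfrac12(\mu_1-\mu_2)^2(\mu_1^2+\mu_1\mu_2+2)u,\qquad[\hat A_1B^2,u]=\tfrac18(3\mu_1+\mu_2)S,
$$
which is the first identity.

The operators $\mu_iu$ are real, skew-symmetric and of first order. Their vector fields are $2\sin\rho\,\partial_i$, where $\partial_i$ moves the $i$-th particle away from the other with unit speed. Since $[\partial_1,\partial_2]=0$ and $\partial_i\rho=1$, we get $[Y,u]=0$ and $[\mu_1u,Y]=2uY$. By the Jacobi identity, $[\mu_1Y,u]=2uY$ and $[[B,Y],u]=0$. Moreover
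$$
2[B,uY]_+=[Y,[B,u]_+]_+,\qquad[B,u]_+=\tfrac12(\mu_1+\mu_2)Y .
$$
Therefore
$$
[S,u]=[Y,\mu_1Y]_++2[B,uY]_+=\tfrac12[Y,(3\mu_1+\mu_2)Y]_+=\tfrac12[K,Y^2],
$$
and (\ref{three}) is proved.

A polynomial in $A_1,A_2$ satisfies condition (c) of Proposition \ref{trivial} only if it is a function of $H_0$. We have obtained the following result.

\begin{theore}\label{sufficient}
In cases I--III both the quantum and the classical problem have a $G$-invariant additional integral on $M'$. Its order is four in cases I and II, and six in case III.
\end{theore}

\section{Liouville integrability of the reduced classical system}\label{liouv}

For constant curvature the reduced system has two degrees of freedom \cite{Sh4,Ar}, so Theorem \ref{sufficient} supplies enough integrals. Now let $q_1>0$ and consider case I with $m_1=m_2=1$. Divide the metric by four.

\subsection{A matrix form of the equations}

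On $\mathbf P^n(\F)$, $\F=\C,\mathbb H$, lift the positions to unit vectors $x,y$ and the momenta to vectors with $x^*p_1=y^*p_2=0$. Put
$$
\ell=(x^*y,\ p_1^*y,\ x^*p_2,\ p_1^*p_2)^T,\qquad\Gamma_{ab}=\operatorname{Re}\bar\ell_a\ell_b,\quad0\le a,b\le3 .
$$
The matrix $\Gamma$ does not depend on the lifts. Up to a constant, $H=\frac12(A_1+A_2-f\Gamma_{00})$ with a number $f\ne0$. The time derivative is $D+f\partial$, where $\partial=\frac12\{\cdot,\Gamma_{00}\}$. In terms of the matrix units $\sE_{ab}$ define
\begin{gather*}
\sM_1=\sE_{01}+\sE_{23}-A_1(\sE_{10}+\sE_{32}),\qquad\sM_2=\sE_{02}+\sE_{13}-A_2(\sE_{20}+\sE_{31}),\\
\sM=\sM_1+\sM_2,\qquad\sE=\sE_{30},\qquad\sN=\sM\sE+\sE\sM,\\
\sS=\sE_{03}+\sE_{30}-\sE_{12}-\sE_{21},\qquad\sG=\Gamma\sS .
\end{gather*}
With respect to the form $\sS$, the matrices $\sM_i,\sN$ are skew and $\sG,\sE$ are symmetric. We have $D_i\ell=\sM_i\ell$. From $\partial p_1=y\bar\ell_0-x\Gamma_{00}$ and $\partial p_2=x\ell_0-y\Gamma_{00}$ we get $\partial\ell=(\sM\sE-\Gamma_{00}\sN)\ell$ and $\partial A_i=2\Gamma_{0i}$. Consequently
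\begin{equation}\label{matrix}
\begin{gathered}
D_i\sG=[\sM_i,\sG],\qquad\partial\sM=2[\sE,\sG]-\Gamma_{00}[\sN,\sM],\\
\partial\sG=\sM\sE\sG-\sG\sE\sM-\Gamma_{00}[\sN,\sG].
\end{gathered}
\end{equation}

All entries of $\Gamma$ are obtained from $\Gamma_{00}=(1+u)/2$ by the relations
\begin{gather*}
2\Gamma_{01}=D_1\Gamma_{00},\quad\Gamma_{11}=D_1\Gamma_{01}+A_1\Gamma_{00},\quad2\Gamma_{13}=D_2\Gamma_{11},\\
\Gamma_{33}=D_2\Gamma_{13}+A_2\Gamma_{11},\quad\Gamma_{03}+\Gamma_{12}=D_2\Gamma_{01},\quad\Gamma_{03}-\Gamma_{12}=\langle J_1,J_2\rangle
\end{gather*}
and those with $1$ and $2$ exchanged. Here the scalar product is normalized by $|J_i|^2=A_i$.

On the Cayley plane we define $\Gamma$ by these relations. Then (\ref{matrix}) remains true. Its first equation is a formal consequence of $D_i^3\Gamma_{00}=-4A_iD_i\Gamma_{00}$. The others are identities between $\mathbf{Spin}(7)$-invariant polynomials of degree at most three in momenta, and they hold on the totally geodesic $\mathbf P^2(\mathbb H)$. Let $v_i\in\R^8$ and $z_i\in\R^7$ be the normal components of $p_i$. Their invariants of degree at most three are spanned by $1$, $\langle v_i,v_j\rangle$, $\langle z_i,z_j\rangle$ and $\langle\jmath(z_i)v_1,v_2\rangle$. These stay linearly independent on $\mathbf P^2(\mathbb H)$, so the identities hold on the Cayley plane.

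Since $|J|^2$ commutes with all invariants and $\{\varphi,D_i\psi\}=D_i\{\varphi,\psi\}-\{D_i\varphi,\psi\}$, the brackets of the twelve functions $A_i,\Gamma_{ab}$ can be computed from (\ref{matrix}). They are polynomials in these functions, the same for all our spaces. On $\mathbf P^3(\mathbb H)$ the twelve functions are independent.

\subsection{The integrals}

The following matrix is modelled on Manakov's construction \cite{Ma}:
$$
\sL=\sM+\zeta\sG-\nu+f\Big(\nu+\frac2\zeta\Big)\sE .
$$
From (\ref{matrix}) and $\sE^2=\sE\sM\sE=0$ one gets
$$
\dot\sL=\Big[\sM+\frac{2f}\zeta\sE-f\Gamma_{00}\sN,\ \sL\Big]+f(\sM\sE\sL-\sL\sE\sM).
$$
As $\tr\sM\sE=0$, the function $\det\sL$ is an integral for all $\zeta,\nu$.

Let $F_1,\dots,F_4$ be its coefficients of $\nu^2$, $1$, $\nu\zeta$ and $\zeta^2$. Multiplying the momenta by $\gamma$ takes $(\sM,\sG,\gamma^2\sE)$ to a conjugate of $(\gamma\sM,\gamma^2\sG,\sE)$. So the $F_i$ are even in momenta, of degrees $2,4,4,6$, and their principal symbols are obtained by setting $f=0$. One has $F_1=4H+\const$.

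For $\zeta=-2/\nu$ the determinant does not contain $f$, so its coefficients are universal. The remaining nonconstant coefficients of $\det(\sM+\zeta\sG-\nu)$ are those of the characteristic polynomial of $\sG$. They are linear combinations of these universal functions and the symbols of the $F_i$.

\begin{Lem}
The integrals $F_i$ are in involution.
\end{Lem}
\begin{proof}
It suffices to work on $\mathbf P^3(\mathbb H)$. Let $\bar u$ be the average of $u$ over a torus. For the principal symbol $P$ of any classical integral we have $\{P,u\}=DF$, and averaging gives $\{P,\bar u\}=0$. The symbol of $F_2$ is $(A_1-A_2)^2$. The symbol of $F_3$ is a polynomial in $A_1,A_2,|J|^2$ and $\tr\sM_1\sM_2\sG=2A_1A_2(1+\bar u)$. So the symbols of the $F_i$ commute, and $\{F_i,F_j\}$ is an odd integral of degree at most seven. If it is not zero, its principal symbol is a free integral $P\in\C[A_1,A_2,\Gamma]$ of odd degree at most seven. We show that there is no such $P$.

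The matrices $\sM_1,\sM_2$ lie in the two ideals of $\mathfrak{so}(\sS,\C)=\mathfrak{so}_3\oplus\mathfrak{so}_3$. Each runs through a cross-section of the nonzero adjoint orbits, and $P$ is invariant under their centralizers. Hence $P$ extends to an $\mathbf{SO}_3\times\mathbf{SO}_3$-invariant algebraic function of $(\sM_1,\sM_2,\sG)$, defined where $\sM_1,\sM_2\neq0$. The complement has codimension three, so the extension is a polynomial. Its degree in momenta is $\deg_{\sM}+2\deg_{\sG}$, so $\deg_{\sM}$ is odd.

There are no invariants linear in $\sM$. Indeed, a generic $\sG$ is diagonal in an orthonormal basis, and the diagonal sign matrices of determinant one fix no nonzero linear form in $\sM$. If $\deg_{\sM}\ge3$, then $\deg_{\sG}\le2$. Polynomials of degree at most two in $\sG$ contain only representations of spins $(j_1,j_2)$ with $j_1+j_2$ even. Polynomials of odd degree in $\sM$ contain only those with $j_1+j_2$ odd. So there are no invariants in this case either.
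\end{proof}

It remains to count the independent integrals. Put $d=2$ for the complex spaces and $d=4$ otherwise, and take $\F=\mathbb H$ for the Cayley plane. The twelve functions map the phase space into the variety $\mathcal Y=\{(A_1,A_2,\Gamma):\rank\Gamma\le d\}$, of dimension $9$ or $12$. For $\mathbf P^3(\F)$ the image is Zariski dense.

By Lemma \ref{generate}, the dimension of a generic reduced phase space is the generic rank of the Poisson matrix of the twelve functions. For $\mathbf P^2(\F)$ and $\mathbf P^3(\F)$ the generic stabilizer is finite, so this dimension is $4\dim Q-\dim G-\rank G$. For both spaces this is $6$ if $d=2$, and $8$ if $d=4$. The image for any $Q$ contains that for $\mathbf P^2(\F)$. So the reduced system always has three degrees of freedom if $d=2$, and four if $d=4$.

The coefficients of $\det(\sM+\zeta\sG-\nu)$ have generic rank $d+4$ on $\mathcal Y$. To check this we may let $\sM$ be any skew matrix, since a generic one is conjugate to our normal form. The eigenvalues of $\sG$ give $d$ independent functions. For a fixed $\sG=\diag(g_1,\dots,g_4)$ in an orthonormal basis, the other coefficients are equivalent to
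$$
\sum_{i<j}\sM_{ij}^2,\qquad\sum_{i<j}(g_i+g_j)\sM_{ij}^2,\qquad\sum_{i<j}(g_i^2+g_ig_j+g_j^2)\sM_{ij}^2,\qquad\det\sM .
$$
These are independent already for $g_3=g_4=0$ and generic $g_1,g_2$. The first three are independent linear forms in the squares $\sM_{ij}^2$, and a rotation of the vector $(\sM_{13},\sM_{14})$ changes only the fourth.

The coefficients are homogeneous in $\Gamma$. By Remark \ref{scale} the rank $d+4$ is therefore attained at generic points coming from $\mathbf P^2(\F)$. At such points the Poisson structure of $\mathcal Y$ has corank $3$ for $d=2$, and $4$ for $d=4$. So the Hamiltonian fields of the symbols of the $F_i$ on $\mathcal Y$ span at least three, respectively four, dimensions. The same holds for the $F_i$ themselves at large momenta, and hence generically for every $Q$. This proves the following theorem.

\begin{theore}\label{liouville}
In cases I--III the classical system is Liouville integrable on generic reduced phase spaces, by $G$-invariant integrals polynomial in momenta.
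\end{theore}

\section{The classification and the mass center}\label{final}

We can now combine the results.

\begin{theore}\label{main}
Let $Q$ be a nonflat two-point homogeneous space, $m_1,m_2>0$, $\Omega\subset M'$ a connected open set, and $U$ a smooth real nonconstant function on $u(\Omega)$. The following conditions are equivalent.
\begin{enumerate}
\item Some differential operator on $\Omega$ commutes with $\hat H$ and has a principal symbol functionally independent of $H_0$ and $J$.
\item Some function on $T^*\Omega$, polynomial in momenta, commutes with $H$ and is functionally independent of $H$ and $J$.
\item The classical system is Liouville integrable on generic reduced phase spaces by $G$-invariant integrals polynomial in momenta.
\item Up to an additive constant in $U$, one of the following holds:
\begin{enumerate}
\item[I.] $m_1=m_2$ and $U=cu$;
\item[II.] $Q$ has constant curvature, $m_1=m_2$ and $U=cu+c'u^2$;
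\item[III.] $Q$ has constant curvature, $m_1/m_2\in\{3,1/3\}$ and $U=cu$.
\end{enumerate}
\end{enumerate}
If these conditions fail, every classical integral is a polynomial in $H$ whose coefficients are universal, and hence are algebraic functions of $J$.
\end{theore}
\begin{proof}
By Theorems \ref{necessary} and \ref{sufficient}, conditions 1 and 4 are equivalent. Condition 4 implies 3 by Theorem \ref{liouville}. Condition 3 implies 2, because the reduced system has at least two degrees of freedom.

Let 4 fail. By Theorem \ref{necessary} and Proposition \ref{trivial}, the principal symbol of a classical integral has the form $\sum H_0^jP_j$ with homogeneous universal $P_j$. Subtracting the integral $\sum H^jP_j$ lowers the degree. Induction gives the last assertion, and so 2 fails.
\end{proof}

In \cite{Sh1} the obstruction to separation was observed for mass centers that divide the geodesic segment in a fixed ratio. Theorem \ref{main} applies to any change of coordinates in the configuration space. A complete separation of variables in the Hamilton--Jacobi equation would give $2\dim Q$ independent commuting integrals of degree at most two \cite{Be}. Outside cases I--III they would all depend on $H$ and $J$. The span of the Hamiltonian fields of $H$ and $J$ would then be coisotropic, and the reduced system would have at most one degree of freedom, which is false. Thus for all other nonconstant potentials no definition of the mass center, and no other choice of coordinates, leads to such a separation.

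\begin{Rem}
The theorem concerns integrals of finite order that are defined for all values of $J$. It does not cover the meromorphic or real-analytic integrals treated for special potentials in \cite{Sh4,Bol}. For nonconstant curvature we have constructed one additional quantum integral; we have not quantized the whole family $F_i$.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{AvM} M. Adler, P. van Moerbeke, Kowalewski's asymptotic method, Kac--Moody Lie algebras and regularization, Comm. Math. Phys. 83 (1982), 83--106.
\bibitem{Ar} P. Arathoon, Singular reduction of the 2-body problem on the 3-sphere and the 4-dimensional spinning top, arXiv:1904.00801.
\bibitem{Be} S. Benenti, Separability in Riemannian manifolds, SIGMA 12 (2016), 013.
\bibitem{Bol} S. Bolotin, Chaotic dynamics for the two body problem on a sphere, arXiv:2511.19178.
\bibitem{CDKR} M. Cowling, A.H. Dooley, A. Kor\'anyi, F. Ricci, $H$-type groups and Iwasawa decompositions, Adv. Math. 87 (1991), 1--41.
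\bibitem{KT} V.V. Kozlov, D.V. Treshchev, Polynomial integrals of Hamiltonian systems with exponential interaction, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989), 537--556.
\bibitem{Ma} S.V. Manakov, Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body, Funct. Anal. Appl. 10 (1976), 328--329.
\bibitem{Pe} A.M. Perelomov, Some remarks on the integrability of the equations of motion of a rigid body in an ideal fluid, Funct. Anal. Appl. 15 (1981), 144--146.
\bibitem{Sh1} A.V. Shchepetilov, Two-body problem on two-point homogeneous spaces, invariant differential operators and the mass center concept, arXiv:math-ph/0203050.
\bibitem{Sh2} A.V. Shchepetilov, Algebras of invariant differential operators on unit sphere bundles over two-point homogeneous Riemannian spaces, arXiv:math/0209141.
\bibitem{Sh3} A.V. Shchepetilov, Two-body quantum mechanical problem on spheres, arXiv:math-ph/0507050.
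\bibitem{Sh4} A.V. Shchepetilov, Nonintegrability of the two-body problem in constant curvature spaces, J. Phys. A 39 (2006), 5787--5806; arXiv:math/0601382.
\end{thebibliography}

\end{document}
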